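# A short proof of the Baratchart–Yattselev theorem on Padé approximants to elliptic-type functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baratchart and Yattselev found the strong asymptotics of diagonal Padé approximants to Cauchy integrals of Dini-continuous densities on a three-point Chebotarëv continuum. We derive their theorem from a single inequality, proved by one application of the residue theorem on a torus. The argument is the same for every position of the spurious pole. We also give a short proof of their genericity theorem, and show that two side clauses of the original statement need correction.

## 1. Statement and background

### Setting

Let $a_1,a_2,a_3$ be non-collinear, and let $\Delta$ be the unique continuum of least logarithmic capacity containing them. By [K, Thm. 1.1], $\Delta$ consists of three analytic arcs joining a point $a_0$ to $a_1,a_2,a_3$, along which $(z-a_0)\,dz/w$ is purely imaginary. Here
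$$w(z)^2=\prod_{j=0}^3(z-a_j),$$
with $w\sim z^2$ at infinity in $D=\overline{\mathbb C}\setminus\Delta$. Let $\varphi$ map $D$ conformally onto $\{|\varphi|>1\}$, with $\varphi(z)\sim z/\operatorname{cap}\Delta$.

For a complex, non-vanishing, Dini-continuous $h$ on $\Delta$, put
$$f(z)=\frac1{\pi i}\int_\Delta\frac{h(t)}{t-z}\,\frac{dt}{w^+(t)}.$$
The Padé approximant is $\pi_n=p_n/q_n$, where $q_n$ is the monic polynomial of least degree such that $q_nf-p_n=O(z^{-n-1})$ for some polynomial $p_n$. Then $\deg q_n\le n$, and $p_n,q_n$ are coprime.

Let $\mathfrak R$ be the Riemann surface of $w$. It consists of two copies $D^{(1)},D^{(2)}$ of $D$ and the set $L$ lying over $\Delta$. We orient $L$ with $D^{(1)}$ on its left. Lengths and distances on $\mathfrak R$ refer to the metric $|dz/w|$.

For a function $F$ on $\mathfrak R\setminus L$, write $F(z)=F(z^{(1)})$ and $F^*(z)=F(z^{(2)})$. Its traces on $L$ from $D^{(1)}$ and $D^{(2)}$ are $F_+$ and $F_-$. Put
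$$\|F\|^2=\|F_+\|_{L^2(L)}^2+\|F_-\|_{L^2(L)}^2=\int_{\partial D}\big(|F|^2+|F^*|^2\big)\frac{|dt|}{|w|}.$$

For $n\ge1$, let $V_n$ be the space of functions on $\mathfrak R\setminus L$ that

- are holomorphic, except for a pole of order at most $n$ at $\infty^{(1)}$;
- vanish to order at least $n-1$ at $\infty^{(2)}$;
- are continuous up to $L$ from each side (at $a_0$, from each sector).

We shall see that, up to a constant factor, there is exactly one nonzero $S_n\in V_n$ with $S_{n,-}=hS_{n,+}$. Besides the prescribed zeros and poles it has exactly one zero $\mathbf z_n\in\mathfrak R$, with projection $z_n$. (If $\mathbf z_n=\infty^{(1)}$, the order of the pole drops by one.) These are the $S_n$ and $\mathbf z_n$ of [BY]. Put
$$\delta_n=\operatorname{dist}(\cdot,\mathbf z_n).$$

**Theorem 1.** There are constants $\varepsilon_0,C>0$, depending only on $\Delta$ and a bound for the Dini norm of $\log h$, with the following property. Let $P$ be a polynomial of degree at most $k\le 2n-2$ such that
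$$\omega:=\max_\Delta|1/h-P|\le\varepsilon_0,$$
and put $r_n=PS_n^*/S_n$. Then
$$q_n=c\,S_n(1+E_n+r_n),\qquad f-\pi_n=\frac2w\,\frac{S_n^*}{S_n}\,\frac{1+E_n^*}{1+E_n+r_n}\quad\text{in }D. \tag{1}$$
Here $c\ne0$ is a constant, and $E_n$ is meromorphic on $\mathfrak R\setminus L$ with at most a simple pole at $\mathbf z_n$ and no other pole. Moreover:

**(a)** $\|\delta_nE_n\|\le C\omega$, and $\delta_n|E_n|\le C_K\omega$ on each compact $K\subset\mathfrak R\setminus L$.

**(b)** $|r_n(z)|\le C|\varphi(z)|^{k+1-2n}/\delta_n(z^{(1)})$ throughout $D$.

**(c)** $\deg q_n=n$ whenever $\operatorname{dist}(\mathbf z_n,\infty^{(1)})>C\omega$.

### Relation to the original statement

To obtain the main theorem of [BY] (Theorem 5; numbering and wording refer to the arXiv version), take $k=n$ and let $P$ be a best approximant to $1/h$. Then $\omega$ is their $\omega_n$, which tends to zero by Mergelyan's theorem.

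Their error estimate is $\|l_nE_n\|\le C_O\,\omega_n$. Here $O$ is a fixed neighbourhood of $L$ with bounded projection, and $l_n=z-z_n$ if $\mathbf z_n\in O$, while $l_n=1$ otherwise. This estimate follows from (a), because $|l_n|\le C_O\delta_n$ on $L$.

Two clauses of the printed theorem are false when read literally. Parts (b) and (c) are their corrected forms.

1. The remainder is said to be $O(|\varphi|^{-n})$ uniformly in $D$. By (b), this holds uniformly up to the boundary outside discs of any fixed radius about $\mathbf z_n$ and $\infty^{(1)}$. Neither disc can be dispensed with.
2. It is said that $\deg q_n=n$ for large $n$ whenever $\mathbf z_n\ne\infty^{(1)}$. A separation condition, as in (c), is needed.

Section 6 gives the counterexamples. The case $\omega=0$ of Theorem 1 is [BY, Thm. 4].

### Previous work

Nuttall and Singh [NS] treated reciprocals of polynomials. Nuttall [N] introduced the singular integral method on a segment, and Suetin [S1, S2] extended it to disjoint arcs.

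The proof in [BY] is the only one I know for Dini-continuous densities on $\Delta$. It builds $S_n$ from Abelian integrals and Jacobi inversion, and computes $S_n^*/S_n$ case by case. It then gives three separate perturbation arguments according to the position of $\mathbf z_n$, using auxiliary elliptic functions when $\mathbf z_n$ is near $L$.

Matrix Riemann–Hilbert methods [MRS, AY, Y1, Y2, BaY] reach more general contours or endpoint singularities, but assume analytic or smoother densities. They also exclude some indices. On the present contour, [BaY] excludes those with $\mathbf z_n$ near $\infty^{(1)}$.

### What is new

The case distinctions in [BY] come from dividing by $S_n$, whose zero wanders over the whole surface. We first move that zero to whichever point at infinity is farther from $\mathbf z_n$, and then divide. The quotient has constant multipliers and is reproduced by Hermite's classical kernel. This gives an inequality uniform in $\mathbf z_n$ (Lemma 2), from which the theorem follows by absorbing one small term.

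The complete proof, including the construction of $S_n$, occupies Sections 2–4 and uses no result of [BY]. Section 5 replaces their genericity argument, based on Łojasiewicz stratification and transversality, by a $2\times2$ determinant.

The combination $q_n-P\rho$ in Section 4 comes from [BY], following Bernstein and Nuttall. Product formulas like (5) go back to Akhiezer; see [BaY] for a theta-function version.

### Classical tools

Besides the basic theory of the Weierstrass functions [WW, Ch. XX], we use two standard facts about the planar Cauchy integral $\frac1{2\pi i}\int_\gamma\frac{g(s)\,ds}{s-u}$.

**(F1)** (Plemelj–Privalov; see [G, Ch. III, §1].) Let $\gamma$ be an analytic arc and $g$ Dini-continuous. Near interior points of $\gamma$, the integral is continuous up to each side, and its left trace minus its right trace is $g$. It is locally bounded by a multiple of the Dini norm of $g$, that is, the supremum norm plus the Dini integral.

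**(F2)** ([BK, Thm. 4.15], unweighted case.) Let $\gamma$ be a finite union of compact analytic arcs meeting in finitely many points. The maps from $g$ to the two traces are bounded on $L^2(\gamma)$.

The notation $\asymp$ means comparability with constants independent of $n$.

## 2. The torus and the function $S_n$

The coordinate $u=\int_{a_0}dz/w$ identifies $\mathfrak R$ with $\mathbb C/\Lambda$. The function $z(u)$ is even and elliptic, $z'=w$, and $u\mapsto-u$ exchanges the sheets. Let $b$ and $-b$ represent $\infty^{(1)}$ and $\infty^{(2)}$. Then $2b\notin\Lambda$, and $z(u)$ has residue $\mp1$ at $\pm b$. We identify sets and functions on $\mathfrak R$ with their periodic lifts.

Choose a basis $\lambda_1,\lambda_2$ of $\Lambda$ with $\operatorname{Im}(\lambda_2/\lambda_1)>0$. Recall that $\sigma$ is entire with simple zeros exactly on $\Lambda$, that $\zeta=\sigma'/\sigma$, and that
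$$\zeta(u+\lambda_j)=\zeta(u)+\eta_j,\qquad \sigma(u+\lambda_j)=-e^{\eta_j(u+\lambda_j/2)}\sigma(u),\qquad \eta_1\lambda_2-\eta_2\lambda_1=2\pi i. \tag{2}$$

**The geometric factor.** The function $\operatorname{Re}\int_{a_0}^z(t-a_0)\,dt/w$ is harmonic in $D\setminus\{\infty\}$, vanishes on $\Delta$, and grows like $\log|z|$. It therefore equals $\log|\varphi|$. Hence
$$\Phi(u)=\exp\int_0^u(z(s)-a_0)\,ds,$$
which is meromorphic in $\mathbb C$, satisfies $|\Phi|=|\varphi|$ on $D^{(1)}$ and $|\Phi|=1/|\varphi|$ on $D^{(2)}$. Since $\Phi'/\Phi$ and $|\Phi|$ are periodic,
$$\Phi(u+\lambda_j)=e^{2\pi i\alpha_j}\Phi(u)\qquad\text{with }\alpha_1,\alpha_2\in\mathbb R. \tag{3}$$

**The contour has no endpoints.** We have $L=\{|\Phi|=1\}$, and $\Phi'/\Phi=z-a_0$ vanishes only on $\Lambda$, to second order. So in a suitable local conformal coordinate $\xi$, the set $L$ is $\{\operatorname{Re}\xi=0\}$ or $\{\operatorname{Re}\xi^3=0\}$.

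In the second case the sheets alternate over the six sectors. Each of the three lines therefore keeps its orientation through the crossing. Thus, near any of its points, $L$ is a union of one or three oriented analytic arcs passing through that point, and (F1) applies to each.

**Cauchy integrals.** Let $\Gamma\subset\mathbb C$ be a finite union of compact analytic arcs that covers $L\subset\mathbb C/\Lambda$ once. Fix a closed disc $B$ whose interior contains $\Gamma$, $\pm b$ and a period parallelogram. For a periodic Dini-continuous $g$ on $L$, put
$$\mathcal Cg(u)=\frac1{2\pi i}\int_\Gamma g(s)\zeta(s-u)\,ds,\qquad \mu(g)=\frac1{2\pi i}\int_\Gamma g(s)\,ds.$$
Locally, $\mathcal Cg$ is a holomorphic function plus the planar Cauchy integral of $g$ over the nearby part of $L$. By (F1), it is continuous up to $L$ and bounded on $B$ in terms of the Dini norm of $g$. Also
$$(\mathcal Cg)_+-(\mathcal Cg)_-=g,\qquad \mathcal Cg(u+\lambda_j)=\mathcal Cg(u)-\eta_j\mu(g). \tag{4}$$

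**The formula for $S_n$.** Since $\Delta$ is a tree, $h$ has a continuous logarithm. Its lift to $L$ is Dini-continuous, because $z(u)$ is Lipschitz near $L$. Let $m=\mu(\log h)$, let $x_j$ be the fractional part of $n\alpha_j$, and set
$$\kappa_n=x_1\eta_2-x_2\eta_1,\qquad v_n=m-b+x_1\lambda_2-x_2\lambda_1.$$
Define
$$M_n(u)=\frac{\Phi(u)^n\,e^{\kappa_nu-\mathcal C(\log h)(u)}}{\sigma(u+b)},\qquad S_n(u)=M_n(u)\,\sigma(u-v_n). \tag{5}$$
By (2)–(4), the shift $u\mapsto u+\lambda_j$ multiplies $S_n$ by
$$\exp\{2\pi in\alpha_j+\kappa_n\lambda_j+(m-b-v_n)\eta_j\}=\exp\{2\pi i(n\alpha_j-x_j)\}=1.$$
So $S_n\in V_n$, and $S_{n,-}=hS_{n,+}$ by (4). Its additional zero is
$$\mathbf z_n\equiv v_n\equiv m-b+n(\alpha_1\lambda_2-\alpha_2\lambda_1)\pmod\Lambda. \tag{6}$$
The sequences $\kappa_n$ and $v_n$ are bounded. Hence, within $B$ and up to $L$,
$$|M_n|\asymp|\varphi|^n\ \text{ on }D^{(1)},\qquad |M_n|\asymp|\varphi|^{1-n}\ \text{ on }D^{(2)},\qquad |S_n|\asymp\delta_n|M_n|. \tag{7}$$
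In particular, $\|S_{n,\pm}\|_{L^2(L)}\asymp1$.

## 3. The stability inequality

**Lemma 2.** Let $F\in V_n$ and $J=\|F_+-F_-/h\|_{L^2(L)}$. There is $c\in\mathbb C$ such that
$$\|F-cS_n\|\le CJ,$$
and $|F-cS_n|\le C_KJ\,|M_n|$ on each compact $K\subset B\setminus L$. The constants do not depend on $n$ or $F$.

The case $J=0$ gives the uniqueness of $S_n$.

*Proof.* Choose $\beta\in\{b,-b\}$ so that $y=v_n-\beta$ satisfies
$$\operatorname{dist}(y,\Lambda)\ge\tfrac12\operatorname{dist}(2b,\Lambda).$$
Then $y$ stays in a fixed compact subset of $\mathbb C\setminus\Lambda$.

The function $F/M_n$ is holomorphic off $L$, and $S_n/M_n=\sigma(u-v_n)$ is nonzero at $\beta$. Choose $c$ so that $(F-cS_n)/M_n$ vanishes at $\beta$, and hence on $\beta+\Lambda$. Then
$$Y(u)=\frac{F(u)-cS_n(u)}{M_n(u)\,\sigma(u-\beta)}$$
is holomorphic off $L$ and continuous up to $L$.

The denominator equals $S_n(u)\sigma(u-\beta)/\sigma(u-v_n)$, so $Y(u+\lambda_j)=e^{-\eta_jy}Y(u)$. Since $M_{n,-}=hM_{n,+}$, the jump of $Y$ is
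$$\chi:=Y_+-Y_-=\frac{F_+-F_-/h}{M_{n,+}\,\sigma(\cdot-\beta)}.$$
By (7), $|M_{n,\pm}\,\sigma(\cdot-\beta)|\asymp1$ on $\Gamma$. Thus $\|\chi\|_{L^2(\Gamma)}\le CJ$.

Hermite's kernel
$$H(x)=\frac{\sigma(x+y)}{\sigma(x)\sigma(y)}$$
has simple poles on $\Lambda$, has residue $1$ at $0$, and satisfies $H(x+\lambda_j)=e^{\eta_jy}H(x)$. So for $u\notin L$, the expression $Y(s)H(s-u)\,ds$ is a differential on $\mathfrak R\setminus L$. Its only possible pole is $s=u$, with residue $Y(u)$. Applying the residue theorem to both sheets and adding gives
$$Y(u)=\frac1{2\pi i}\int_\Gamma\chi(s)H(s-u)\,ds. \tag{8}$$

For $s,u\in B$, the kernel $H(s-u)$ is a bounded function plus a linear combination of a fixed finite family of kernels $1/(s-u-\lambda)$, $\lambda\in\Lambda$. The bounded part and the coefficients are bounded uniformly in $n$, because $y$ ranges over a compact subset of $\mathbb C\setminus\Lambda$.

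Apply (F2) on the union of $\Gamma$ and the corresponding translates $\Gamma+\lambda$, extending $\chi$ by zero. This gives $\|Y_\pm\|_{L^2(\Gamma)}\le CJ$. On $K$, formula (8) gives $|Y|\le C_KJ$ directly. Multiplying by $M_n\,\sigma(\cdot-\beta)$ proves both assertions. ∎

## 4. Proof of Theorem 1

Put $\rho=\frac w2(q_nf-p_n)$, so that $\rho=O(z^{1-n})$ at infinity. We have
$$(q_nf-p_n)(z)=\frac1{\pi i}\int_\Delta\frac{q_n(t)h(t)}{t-z}\frac{dt}{w^+(t)},$$
since the two sides differ by a polynomial and both vanish at infinity. By (F1), the traces of $\rho$ on the two sides of $\Delta$ satisfy
$$\rho^++\rho^-=q_nh. \tag{9}$$

To check that $\rho$ is continuous up to the boundary at the branch points too, use the identity
$$\frac{z'(u)}{z(s)-z(u)}=\zeta(s-u)-\zeta(s+u)+\zeta(u-b)+\zeta(u+b).$$
It holds because both sides are odd elliptic functions of $u$ with the same principal parts. As $\Gamma$ covers $\Delta$ twice, we get, with $g=q_nh$ and $u\in D^{(1)}$,
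$$2\rho(z(u))=\mathcal Cg(u)-\mathcal Cg(-u)+\mu(g)\big(\zeta(u-b)+\zeta(u+b)\big).$$
The right side is continuous up to $L$.

Now define
$$F=q_n-P\rho\ \text{ on }D^{(1)},\qquad F=\rho\ \text{ on }D^{(2)}.$$
Since $P\rho=O(z^{n-1})$, we have $F\in V_n$. Also $F\not\equiv0$, because $q_n\not\equiv0$.

For $s\in L$, the two traces of $\rho$ at $z(s)$ are $F_-(s)$ and $F_-(-s)$. So (9) becomes
$$F_+(s)-\frac{F_-(s)}{h}=\Big(\frac1h-P\Big)F_-(-s).$$
The map $s\mapsto-s$ preserves arclength, so $J\le\omega\|F\|$. Lemma 2 gives
$$\|F-cS_n\|\le C\omega\|F\|.$$
Choose $\varepsilon_0\le1$ with $C\varepsilon_0\le\frac12$. Then $0<\|F\|\le2|c|\,\|S_n\|$, so $c\ne0$ and $J\le C\omega|c|$. Hence $G=F/c-S_n$ satisfies
$$\|G\|\le C\omega,\qquad |G|\le C_K\,\omega\,|M_n|\ \text{ on compact }K\subset B\setminus L. \tag{10}$$

Define $E_n$ by
$$S_nE_n=G+PG^*\ \text{ on }D^{(1)},\qquad S_nE_n=G\ \text{ on }D^{(2)}.$$
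Then $S_nE_n\in V_n$, so the only possible pole of $E_n$ is a simple one at $\mathbf z_n$. By construction,
$$\rho=cS_n^*(1+E_n^*),\qquad q_n=F+P\rho=cS_n(1+E_n+r_n).$$
Since $f-\pi_n=2\rho/(wq_n)$, this proves (1).

The maximum principle gives $|P|\le C|\varphi|^k$ in $D$. Together with (7), this proves (b). Together with (7) and (10), it proves (a).

Finally, $P\rho/M_n$ vanishes at $b$, so (10) gives
$$(q_n/M_n)(b)=c\,\big(\sigma(b-v_n)+O(\omega)\big). \tag{11}$$
The left side is nonzero exactly when $\deg q_n=n$, and $|\sigma(b-v_n)|\asymp\operatorname{dist}(\mathbf z_n,\infty^{(1)})$. This proves (c). ∎

## 5. The spurious pole and the generic picture

We now recover the consequences drawn in [BY, Cor. 6 and Thm. 8].

**Corollary 3.** Suppose $\mathbf z_n\to\mathbf z$ along a subsequence. If $\mathbf z\notin D^{(1)}$, then along it $\pi_n\to f$ geometrically on compact subsets of $D$. If $\mathbf z=z^{(1)}$, the same holds on $D\setminus\{z\}$. If moreover $z\ne\infty$, every sufficiently small disc about $z$ eventually contains exactly one pole of $\pi_n$.

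*Proof.* Take $k=n$ and $P$ a best approximant. On the first-sheet copy of such a compact set, $\delta_n$ is eventually bounded below, so $E_n$ and $r_n$ tend to zero. By (a) and (7), $|S_n^*(1+E_n^*)|\le C_K|\varphi|^{1-n}$. Hence $|f-\pi_n|\le C_K|\varphi|^{1-2n}$.

Near $z^{(1)}$, parts (a) and (b) give $q_n/(cM_n)=\sigma(u-v_n)+o(1)$. Rouché's theorem gives the last claim. ∎

Call a triple $(a_1,a_2,a_3)$ *generic* if $1,\alpha_1,\alpha_2$ are linearly independent over $\mathbb Q$.

**Theorem 4.** For a generic triple, every point of $D$ is a limit of poles of the $\pi_n$, but some subsequence converges to $f$ locally uniformly in $D$. For any other triple, $\pi_n\to f$ locally uniformly in $D$ outside finitely many points or curves. The non-generic triples have measure zero, and those with $\alpha_1,\alpha_2\in\mathbb Q$ are dense.

*Proof.* As in [S2], apply Kronecker's theorem to (6). The limit set of $(\mathbf z_n)$ is all of $\mathfrak R$ in the generic case. It is finite if both $\alpha_j$ are rational, and is a finite union of closed geodesics otherwise. By analyticity, such a geodesic meets $D^{(1)}$ in finitely many curves. Corollary 3 gives the first two assertions.

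For the last assertion, fix $a_1,a_2$. By Fubini's theorem it suffices to show that $a_3\mapsto(\alpha_1,\alpha_2)\in\mathbb R^2$ is a local diffeomorphism. We use periods as coordinates, a standard device for Boutroux curves (see, e.g., [Be]).

First, $a_0$ depends continuously on the triple. Indeed, let triples converge to $(a_1,a_2,a_3)$. Attaching short segments to $\Delta$ shows that the upper limit of their minimal capacities is at most $\operatorname{cap}\Delta$. Their inverse conformal maps form a normal family. By Hurwitz's theorem, any limit is univalent and omits $a_1,a_2,a_3$, so it equals $\varphi^{-1}$ by the uniqueness of $\Delta$. Continuity now follows from
$$a_0=z-(\varphi'/\varphi)^2\prod_{j=1}^3(z-a_j).$$

Next, treat $a_0,a_3$ as independent complex variables in
$$\alpha_j=\frac1{2\pi i}\oint_{\gamma_j}\frac{(z-a_0)\,dz}{w},$$
where $\gamma_j$ is a cycle corresponding to $\lambda_j$. The elliptic function $(z-a_0)/(z-a_3)$ has a single pole $u_3$, of order two. So it equals $A\wp(u-u_3)+A'$ with $A\ne0$. Differentiating under the integral sign gives
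$$4\pi i\,\frac{\partial\alpha_j}{\partial a_0}=-\lambda_j,\qquad 4\pi i\,\frac{\partial\alpha_j}{\partial a_3}=\oint_{\gamma_j}\frac{z-a_0}{z-a_3}\,du=-A\eta_j+A'\lambda_j.$$
The Jacobian is nonzero by Legendre's relation in (2). Hence the set where $\alpha_1,\alpha_2$ are real is a smooth real surface with local coordinates $(\alpha_1,\alpha_2)$.

The variable $a_3$ is also a local coordinate on this surface. Indeed, a tangent vector with $\dot a_3=0$ makes both numbers $\lambda_j\dot a_0$ purely imaginary, which forces $\dot a_0=0$. By (3) and the continuity of $a_0$, the map $a_3\mapsto(a_0,a_3)$ is a local inverse of this coordinate. So $a_3\mapsto(\alpha_1,\alpha_2)$ is a local diffeomorphism. ∎

## 6. The corrections are necessary

Nothing above depends on this section. Fix a generic triple. For every $h$, the points $\mathbf z_n$ are then distinct and dense. By (6), they depend on $h$ only through the translation $m$.

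### The remainder near $\mathbf z_n$

Take $h\equiv1$. Then $\omega_n=0$ forces $E_n\equiv0$, so the remainder must be $S_n^*/S_n$. It has a pole whenever $\mathbf z_n$ is a finite point of $D^{(1)}$, which happens infinitely often.

### The remainder near infinity

Let $1/h=1+\sum_jc_jz^{n_j}$, with partial sums $P_j$. Choose alternately $n_j$ large and $c_j\ne0$ small, so that

- the sum is entire and zero-free on $\Delta$;
- $\mathbf z_{n_j}$ tends to a finite point of $D^{(2)}$;
- $\omega:=\max_\Delta|1/h-P_j|=o(\theta_j)$, where $\theta_j=|c_j|(\operatorname{cap}\Delta)^{n_j}$.

Apply Theorem 1 with $n=n_j$ and $P=P_j$. Suppose the error formula in (1) also held with a remainder $\tilde r=O(z^{-n})$ and a function $\tilde E$ obeying the estimate of [BY]. As there, $\tilde E$ is understood to be represented by its boundary values once its pole is removed. Then
$$(1+E_n^*)(1+\tilde E)-(1+\tilde E^*)(1+E_n)=(1+\tilde E^*)r_n-(1+E_n^*)\tilde r.$$

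Multiplied by $(z-z_n)\varphi^{n-2}$, this function is holomorphic in $D$. The left side and the mean value property show that its value at infinity is $O(\omega)$. Likewise $\tilde E^*(\infty)=O(\omega)$. The right side and (7) then show that the same value has modulus $\asymp\theta_j$, a contradiction.

### The degree

We construct an entire $h$, zero-free on $\Delta$, with $\deg q_n<n$ infinitely often. This contradicts the printed clause, since $\mathbf z_n=\infty^{(1)}$ for at most one $n$.

The polynomial $q_n$ depends only on the moments $\int_\Delta t^jh\,dt/w^+$ with $j<2n$. It has degree $n$ exactly when their $n\times n$ Hankel determinant is nonzero.

Let $h$ be a nonconstant polynomial without zeros on $\Delta$, and fix $N$. Polynomials are dense in $C(\Delta)$, and $1/h$ is not a polynomial. So there is a polynomial $g$ with
$$\int_\Delta t^jg\,\frac{dt}{w^+}=0\quad(0\le j<2N),\qquad \int_\Delta\frac gh\,\frac{dt}{w^+}\ne0.$$
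The densities $h_\tau=h+\tau g$ all have the same $q_1,\dots,q_N$, and $m(\tau)=\mu(\log h_\tau)$ satisfies $m'(0)\neq0$.

Fix a small $\epsilon>0$, and let $n\to\infty$ along indices for which $\mathbf z_n(0)\to\infty^{(1)}$. By (6), $\mathbf z_n(\tau)$ stays away from $\infty^{(1)}$ for $|\tau|=\epsilon$. Theorem 1 applies uniformly for $|\tau|\le\epsilon$, with $\omega\to0$ uniformly, because this family of densities is compact.

Suppose that, for infinitely many of these $n$, we have $\deg q_n=n$ for all $|\tau|\le\epsilon$. Then $q_n$, and hence $F_-\in L^2(L)$, depends holomorphically on $\tau$. By (10), $\|F_-\|_{L^2(L)}\asymp|c|$. Since $q_n$ is monic, (7) and (11) give
$$\frac{\|F_-\|_{L^2(L)}}{(\operatorname{cap}\Delta)^n}\asymp\frac1{|\sigma(b-v_n(\tau))+o(1)|}.$$
This is bounded on $|\tau|=\epsilon$ and tends to infinity at $\tau=0$, contrary to the maximum principle.

Thus an arbitrarily small polynomial perturbation of $h$ creates an index $n>N$ with $\deg q_n<n$ and preserves the first $2N$ moments. Repeat this step, each time taking $N$ to be the index just obtained. Choose the perturbations so small that their sum converges locally uniformly in $\mathbb C$ and the limit has no zeros on $\Delta$. The limit is the required $h$. ∎
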